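\documentclass[11pt, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{corollary}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of the Wehrl-type bound for $SU(N)$]{The Wehrl-type entropy bound for symmetric $SU(N)$ coherent states: a short proof, with cases of equality and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Wehrl entropy, coherent states, partial trace, holomorphic polynomials, stability}
\subjclass[2020]{81R30, 22E70, 32A10, 47N50}

\begin{abstract}
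\noindent Nicola, Riccardi and Tilli deduced from the Lieb--Solovej inequality that coherent states are the only minimizers of the Wehrl-type entropies of the symmetric representations of $SU(N)$. We give a short proof of their theorem that does not assume the inequality, and establishes it along the way. The proof is an induction on the number of particles, whose inductive step is one application of the divergence theorem. It also gives the quadratic stability estimate and the extremizers of the Faber--Krahn inequality for polynomials. Every non-affine convex function is allowed, in every degree and dimension.
\end{abstract}

\maketitle

\section{Introduction}

The Wehrl entropy of a quantum state is the Shannon entropy of its Husimi function. Wehrl \cite{wehrl} expected it to be smallest precisely at the Glauber coherent states. The bound is due to Lieb \cite{lieb} and the cases of equality to Carlen \cite{carlen}. Lieb and Solovej obtained the analogous bound, for all convex functionals, first for $SU(2)$ \cite{LS14} and then for the symmetric representations of $SU(N)$ \cite{LS16}. Its extremizers were determined in \cite{frank,KNOT} for $N=2$, and by Nicola, Riccardi and Tilli \cite{NRT} for every $N$. The purpose of this note is to prove the bound and the theorem of \cite{NRT} together, by a single elementary induction.

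Given integers $N\geq2$ and $M\geq1$, let $\cH_M$ be the space of symmetric tensors in $\bigotimes^M\C^N$. A \emph{coherent state} is a projection $|\otimes^M w\rangle\langle\otimes^M w|$ with $w\in\C^N$, $|w|=1$. Once a unit vector $z_0\in\C^N$ is fixed, the \emph{Husimi function} of a density operator $\rho$ on $\cH_M$ is
\[
u(R)=\langle\otimes^M Rz_0|\rho|\otimes^M Rz_0\rangle\in[0,1],\qquad R\in SU(N).
\]
We write $u_0$ for the Husimi function of a coherent state and $dR$ for the Haar probability measure. Both of the following statements are proved from scratch in Section \ref{sec2}.

\begin{teo}[Lieb--Solovej inequality \cite{LS16}]\label{th:LS}
Every convex function $\Phi\colon[0,1]\to\R$ and every density operator $\rho$ on $\cH_M$ satisfy
\begin{equation}\label{eq:LS}
\int_{SU(N)}\Phi(u(R))\,dR\leq\int_{SU(N)}\Phi(u_0(R))\,dR.
\end{equation}
\end{teo}

\begin{teo}[cases of equality]\label{th:main}
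Suppose that $\Phi\colon[0,1]\to\R$ is convex and not affine on $(0,1)$, for instance strictly convex. Then \eqref{eq:LS} is an equality if and only if $\rho$ is a coherent state.
\end{teo}

For strictly convex $\Phi$ this is \cite[Theorem 1.2]{NRT}. The proof there works whenever $\Phi$ is not affine on any interval $(1-\varepsilon,1)$. Garc\'ia-Ferrero and Ortega-Cerd\`a \cite{GFOC} treated all non-affine $\Phi$, provided that $M$ is large in terms of $\Phi$ and $N$. Theorem \ref{th:main} needs neither restriction, and its hypothesis is necessary, since all states give equality when $\Phi$ is affine on $(0,1)$.

The argument of \cite{NRT} is brief, but its input is Theorem \ref{th:LS}, on which \cite{NRT2,GFOC} also rely. The proof of that theorem in \cite{LS16} has two stages: a majorization theorem for the outputs of the quantum cloning channels, and a semiclassical limit, in which the information about equality is lost. The direct proofs for $N=2$ \cite{frank,KNOT} use the isoperimetric inequality. They do not carry over to $\C P^{N-1}$, where geodesic balls of large volume are not isoperimetric. Recently Zhang \cite{zhang} found a second variation argument that applies to all compact connected semisimple groups; it treats power functions and $t\log t$, rather than general convex functions.

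The proof below involves no quantum cloning, semiclassical limit, isoperimetry or analysis of a maximizer. It can be summarized as follows.
\par\medskip\noindent
{\bf Principle.} {\em The deficit of a state of $M$ particles dominates a positive average of the deficits of the state obtained by tracing out one particle.}
\par\medskip\noindent
The precise statement is Lemma \ref{lem:step}. It reduces everything to $M=1$, where \eqref{eq:LS} is Jensen's inequality.

Two ideas are borrowed. Integrating $\Delta\log u$ over a super-level set of $u$, in order to reach a differential inequality, is the method of Nicola and Tilli \cite{NT}, developed in \cite{kulikov,frank,KNOT}. Induction through reduced density matrices is used by Lieb and Solovej \cite{LS14,LS16}, at the level of the cloning channels. The step that appears to be new connects the two: the flux of $\nabla u$ through a level set is not estimated by isoperimetry, but is computed exactly in terms of the reduced state.

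In Section \ref{sec3} we determine the extremizers of the Faber--Krahn inequality for polynomials, for sets of any measure. In Section \ref{sec4} we keep track of the constants in the induction and obtain the stability theorem of \cite{NRT}.

\section{The inequality and its extremizers}\label{sec2}

Put $n=N-1$. Let $S$ be the unit sphere of $\C^N$, let $\sigma$ be its invariant probability measure, and write $|E|=\sigma(E)$. Inner products are linear in the second argument, and $e_1,\dots,e_N$ is the standard basis of $\C^N$.

Let $\rho=\sum_jp_j|\psi_j\rangle\langle\psi_j|$, with $\psi_j\in\cH_M$ orthonormal, $p_j>0$ and $\sum_jp_j=1$. From now on the Husimi function is viewed as the function on $\C^N$ given by
\[
u(z)=\langle\otimes^Mz|\rho|\otimes^Mz\rangle=\sum_jp_j|F_j(z)|^2,\qquad F_j(z):=\langle\psi_j|\otimes^Mz\rangle .
\]
Each $F_j$ is a holomorphic polynomial, homogeneous of degree $M$. The map $R\mapsto Rz_0$ carries $dR$ to $\sigma$, so the left-hand side of \eqref{eq:LS} equals $\int_S\Phi(u)\,d\sigma$. For a coherent state we have $u_0(z)=|\langle w|z\rangle|^{2M}$, and the distribution of this function on $S$ does not depend on $w$.

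Write $\psi_j=\sum_k\psi_{jk}\otimes e_k$ with $\psi_{jk}\in\cH_{M-1}$, where $\cH_0=\C$. The partial trace of $\rho$ over the last factor is the density operator
\[
\rho'=\sum_{j,k}p_j|\psi_{jk}\rangle\langle\psi_{jk}|
\]
on $\cH_{M-1}$. We call $v$ its Husimi function, so that $v\equiv1$ if $M=1$.

Let $\partial_k=\partial/\partial z_k$, and let $\Delta=4\sum_k\partial_k\bar\partial_k$ be the Euclidean Laplacian. Since $\psi_j$ is symmetric, $\partial_kF_j(z)=M\langle\psi_{jk}|\otimes^{M-1}z\rangle$. Therefore
\[
\Delta u=4\sum_{j,k}p_j|\partial_kF_j|^2=4M^2v.
\]
Where $u>0$, the Cauchy--Schwarz inequality gives
\[
\Delta\log u=\frac4{u^2}\sum_k\Big(u\sum_jp_j|\partial_kF_j|^2-\Big|\sum_jp_j\overline{F_j}\,\partial_kF_j\Big|^2\Big)\geq0,
\]
with equality if $\rho$ is pure, that is, of rank one. At points of $S$ we have $\Delta=\partial_r^2+(2n+1)\partial_r+\Delta_S$, where $\Delta_S$ is the Laplace--Beltrami operator. As $u(rz)=r^{2M}u(z)$, the last two formulas become
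\begin{equation}\label{eq:laplace}
\Delta_Su=4M^2v-4M(M+n)u,\qquad \Delta_S\log u\geq-4Mn .
\end{equation}
Integrating the first one gives $(M+n)\int_Su\,d\sigma=M\int_Sv\,d\sigma$. Hence, by induction, all states have the same mean
\begin{equation}\label{eq:mean}
\int_Su\,d\sigma=\binom{M+n}{n}^{-1}.
\end{equation}

\begin{lem}\label{lem:key}
Let $t>0$ and $\Omega=\{z\in S:u(z)>t\}$. Then
\begin{equation}\label{eq:key}
M\int_\Omega(v-t)\,d\sigma\geq(M+n)\int_\Omega(u-t)\,d\sigma,
\end{equation}
with equality if $\rho$ is pure.
\end{lem}

\begin{proof}
Suppose first that $t$ is a regular value of $u|_S$. On $\partial\Omega$ we have $\nabla_Su=t\,\nabla_S\log u$, so the divergence theorem yields
\[
\int_\Omega\Delta_Su\,d\sigma=t\int_\Omega\Delta_S\log u\,d\sigma .
\]
Inserting \eqref{eq:laplace} and dividing by $4M$, we find
\[
M\int_\Omega v\,d\sigma-(M+n)\int_\Omega u\,d\sigma\geq-nt|\Omega|,
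\]
with equality if $\rho$ is pure. This is \eqref{eq:key}. Any other $t$ is the limit of a decreasing sequence of regular values, by Sard's theorem, and the corresponding super-level sets increase to $\Omega$.
\end{proof}

For $x\in[0,1]$ define
\[
f_\rho(x)=\int_S(u-x^M)_+\,d\sigma,\qquad g_\rho(x)=\int_S(u_0-x^M)_+\,d\sigma-f_\rho(x).
\]
Thus $g_\rho(x)$ is the deficit in \eqref{eq:LS} for $\Phi(s)=(s-x^M)_+$. The level is written as $x^M$ because the set $\{u_0>x^M\}$ is then the same for all $M$. The functions $f_{\rho'}$ and $g_{\rho'}$ are defined in the same way, with $M-1$ in place of $M$.

\begin{lem}\label{lem:step}
If $M\geq2$ and $0<x<1$, then
\begin{equation}\label{eq:step}
g_\rho(x)\geq M\int_0^x\frac{(1-x)^{M+n}}{(1-y)^{M+n+1}}\,g_{\rho'}(y)\,dy .
\end{equation}
\end{lem}

\begin{proof}
Let $\Omega=\{z\in S:u(z)>x^M\}$. Since $f_\rho(x)=\int_{x^M}^1|\{u>t\}|\,dt$, the function $f_\rho$ is Lipschitz, and $f_\rho'(x)=-Mx^{M-1}|\Omega|$ for almost every $x$. For such $x$, Lemma \ref{lem:key} gives
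\begin{align*}
Mf_{\rho'}(x)&\geq M\int_\Omega(v-x^{M-1})\,d\sigma\\
&=M\int_\Omega(v-x^M)\,d\sigma-M(1-x)x^{M-1}|\Omega|\\
&\geq(M+n)f_\rho(x)+(1-x)f_\rho'(x).
\end{align*}
If $\rho$ is coherent, then so is $\rho'$, and both inequalities are equalities, because $\Omega=\{v>x^{M-1}\}$ and $\rho$ is pure. Subtracting the general case from the coherent one, we obtain
\[
(M+n)g_\rho(x)+(1-x)g_\rho'(x)\geq Mg_{\rho'}(x)\qquad\text{for a.e. }x.
\]
After multiplication by $(1-x)^{-M-n-1}$, the left-hand side is the derivative of $(1-x)^{-M-n}g_\rho(x)$. Since $g_\rho(0)=0$ by \eqref{eq:mean}, integration gives \eqref{eq:step}.
\end{proof}

\begin{prop}\label{prop:positive}
If $\rho$ is not coherent, then $g_\rho(x)>0$ for every $x\in(0,1)$.
\end{prop}

\begin{proof}
Let $M=1$. After a unitary change of coordinates, $u(z)=\sum_jp_j|z_j|^2$ with $0<p_1<1$. Each $|z_j|^2$ is the Husimi function of a coherent state, so
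\[
g_\rho(x)=\int_S\Big(\sum_jp_j(|z_j|^2-x)_+-\Big(\sum_jp_j|z_j|^2-x\Big)_+\Big)\,d\sigma .
\]
The integrand is continuous, and nonnegative by convexity. Its value at $z=e_1$ is $p_1(1-x)-(p_1-x)_+>0$. Hence $g_\rho(x)>0$.

Let $M\geq2$. Then $\rho'$ is not coherent either. Indeed, if $\rho'$ were the projection onto $\otimes^{M-1}w$, each $\psi_j$ would have the form $(\otimes^{M-1}w)\otimes a_j$, and by symmetry $a_j$ would be a multiple of $w$, making $\rho$ coherent. By induction $g_{\rho'}>0$ on $(0,1)$, and \eqref{eq:step} shows that $g_\rho>0$ on $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:LS} and \ref{th:main}]
It remains to write $\Phi$ as a superposition of the functions $(s-t)_+$. Let $\Phi''$ be the distributional second derivative of $\Phi$, a nonnegative measure on $(0,1)$. Taylor's formula at $1/2$ reads
\[
\Phi(s)=\ell(s)+\int_{(0,1)}k_t(s)\,\Phi''(dt),\qquad 0<s<1,
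\]
where $\ell$ is affine, $k_t(s)=(t-s)_+$ for $t\leq1/2$, and $k_t(s)=(s-t)_+$ for $t>1/2$. Every Husimi function lies in $(0,1)$ almost everywhere on $S$, since it is real-analytic and, by \eqref{eq:mean}, not identically $0$ or $1$. So we may substitute $s=u_0(z)$ and $s=u(z)$, and integrate over $S$ by Tonelli's theorem. The results are finite, as $\Phi$ is bounded. Now $k_t(s)-(s-t)_+$ is affine in $s$, and by \eqref{eq:mean} affine terms cancel in the difference. Thus
\begin{equation}\label{eq:deficit}
\int_S\Phi(u_0)\,d\sigma-\int_S\Phi(u)\,d\sigma=\int_{(0,1)}g_\rho(t^{1/M})\,\Phi''(dt).
\end{equation}
If $\rho$ is coherent, then $g_\rho\equiv0$. Otherwise the integrand on the right is positive by Proposition \ref{prop:positive}. The integral is then nonnegative, and it vanishes only if $\Phi''=0$, that is, only if $\Phi$ is affine on $(0,1)$.
\end{proof}

\begin{remark}
For a pure state one has $|\nabla_Su|^2=4M^2u(v-u)$ on $S$, and Lemma \ref{lem:key} becomes
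\[
\int_\Omega\frac{|\nabla_Su|^2}{u}\,d\sigma=4Mn\int_\Omega(u-t)\,d\sigma .
\]
This is a level-set form of the gradient identities of Carlen \cite{carlen} and Bodmann \cite{bodmann}, who combined them with inequalities of Sobolev type. Here the induction hypothesis takes the place of those inequalities.
\end{remark}

\section{Application to the concentration of homogeneous polynomials}\label{sec3}

The Faber--Krahn inequality \eqref{eq:FK} below is a known consequence of Theorem \ref{th:LS}. For $N\geq3$, its extremizers were identified in \cite{NRT,GFOC} when the measure of the set is below a threshold. Proposition \ref{prop:positive} removes the threshold. For $w\in S$ and $0<x<1$, let
\[
B(w,x)=\{z\in S:|\langle w|z\rangle|^2>x\},
\]
a set of measure $(1-x)^n$.

\begin{corollary}\label{cor:FK}
Let $F$ be a holomorphic polynomial on $\C^N$, homogeneous of degree $M$, with $\binom{M+n}{n}\int_S|F|^2\,d\sigma=1$. Let $E\subset S$ be a Borel set with $|E|=(1-x)^n$, where $0<x<1$. Then
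\begin{equation}\label{eq:FK}
\int_E|F|^2\,d\sigma\leq\int_{B(e_1,x)}|z_1|^{2M}\,d\sigma .
\end{equation}
Equality holds if and only if, for some $w\in S$, we have $F(z)=\langle w|z\rangle^M$ and $E=B(w,x)$ up to a null set.
\end{corollary}

\begin{proof}
We can write $F(z)=\langle\psi|\otimes^Mz\rangle$ with $\psi\in\cH_M$, and $\|\psi\|=1$ by \eqref{eq:mean}. With $\rho=|\psi\rangle\langle\psi|$ and $u=|F|^2$,
\begin{equation}\label{eq:FK2}
\int_Eu\,d\sigma\leq f_\rho(x)+x^M|E|=\int_{B(e_1,x)}|z_1|^{2M}\,d\sigma-g_\rho(x).
\end{equation}
By Proposition \ref{prop:positive}, this gives \eqref{eq:FK}, and equality forces $\psi=\otimes^Mw$ for some $w\in S$ (a phase factor can be absorbed into $w$). For such $\psi$ the level set $\{u=x^M\}$ is null. Hence \eqref{eq:FK2} is an equality exactly when $E$ agrees with $\{u>x^M\}=B(w,x)$ up to a null set.
\end{proof}

\section{The quantitative bound}\label{sec4}

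With $\|\cdot\|_1$ denoting the trace norm, let
\[
D[\rho]=\min_{w\in S}\big\|\rho-|\otimes^Mw\rangle\langle\otimes^Mw|\big\|_1 .
\]

\begin{teo}\label{th:stability}
Suppose that $\Phi\colon[0,1]\to\R$ is convex and not affine on $(0,1)$. There is a constant $c=c(\Phi,M,N)>0$, given by \eqref{eq:constant} below, such that all density operators $\rho$ on $\cH_M$ satisfy
\[
\int_{SU(N)}\Phi(u_0(R))\,dR-\int_{SU(N)}\Phi(u(R))\,dR\geq c\,D[\rho]^2 .
\]
\end{teo}

This contains the stability theorem of \cite[Section 4]{NRT}. That result is derived from a delicate bound on the measure of super-level sets, modelled on \cite{GGRT}. For pure states, a proof by computing the second differential at a coherent state is given in \cite{NRT2}. Neither tool is needed here, because \eqref{eq:step} is linear in the deficit.

\begin{proof}
Let $\gamma$ be the one-particle density matrix of $\rho$, obtained by tracing out $M-1$ factors, and let $q_1\geq\dots\geq q_N$ be its eigenvalues. Let $b_1$ be the function $g_\rho$ for $M=1$ and $\rho=\frac12(|e_1\rangle\langle e_1|+|e_2\rangle\langle e_2|)$, and set
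\[
b_m(x)=m\int_0^x\frac{(1-x)^{m+n}}{(1-y)^{m+n+1}}\,b_{m-1}(y)\,dy,\qquad m\geq2,\quad 0\leq x<1.
\]
By Proposition \ref{prop:positive}, $b_1$ is positive on $(0,1)$, and hence so is every $b_m$. We claim that
\begin{equation}\label{eq:purity}
g_\rho(x)\geq(1-\Tr\gamma^2)\,b_M(x),\qquad 0<x<1 .
\end{equation}
If $M=1$, then $\rho=\gamma$, and in suitable unitary coordinates
\[
u(z)=\sum_jq_j|z_j|^2=\sum_{j,k}q_jq_k\,\frac{|z_j|^2+|z_k|^2}{2}.
\]
The deficit is a concave function of the state. In the double sum, the states with $j=k$ have deficit $0$, and those with $j\neq k$ have deficit $b_1$. Therefore $g_\rho\geq\sum_{j\neq k}q_jq_k\,b_1$, which is \eqref{eq:purity}. For $M\geq2$, the states $\rho$ and $\rho'$ have the same $\gamma$, so \eqref{eq:purity} follows from \eqref{eq:step} by induction.

Next we compare $1-\Tr\gamma^2$ with $D[\rho]$. Let $w$ be a unit eigenvector of $\gamma$ with eigenvalue $q_1$, and let $Q_i$ act as $|w\rangle\langle w|$ on the $i$-th factor of $\bigotimes^M\C^N$. These projections commute, and their product is $\Pi=|\otimes^Mw\rangle\langle\otimes^Mw|$, so $I-\Pi\leq\sum_i(I-Q_i)$. By symmetry, the expectation of each $Q_i$ in the state $\rho$ is $q_1$. Since $\Tr\gamma^2\leq q_1$, we get
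\[
1-u(w)\leq M(1-q_1)\leq M(1-\Tr\gamma^2).
\]
On the other hand (compare \cite[Proposition 2.2]{FNT}), the triangle inequality and the concavity of the square root give
\[
D[\rho]\leq\sum_jp_j\big\||\psi_j\rangle\langle\psi_j|-\Pi\big\|_1=2\sum_jp_j\sqrt{1-|F_j(w)|^2}\leq2\sqrt{1-u(w)} .
\]
Hence $D[\rho]^2\leq4M(1-\Tr\gamma^2)$. Together with \eqref{eq:purity} and \eqref{eq:deficit}, this proves the theorem with
\begin{equation}\label{eq:constant}
c=\frac1{4M}\int_{(0,1)}b_M(t^{1/M})\,\Phi''(dt).
\end{equation}
This constant is positive because $\Phi''\neq0$. It is finite because the left-hand side of \eqref{eq:deficit} is finite and some states have $D[\rho]>0$.
\end{proof}

\begin{remark}
By \eqref{eq:FK2} and \eqref{eq:purity}, the two sides of \eqref{eq:FK} differ by at least $b_M(x)D[\rho]^2/(4M)$, where $\rho$ is the pure state associated with $F$. So the Faber--Krahn inequality is stable for sets of every measure in $(0,1)$. We make no claim about the optimal dependence on $M$. For estimates that are uniform as $M\to\infty$, see \cite{GFOC}.
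\end{remark}

\end{document}
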